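\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{fact}[theo]{Fact}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\p}{\mathbb P}
\newcommand{\G}{\mathbb G}
\newcommand{\oo}{\mathcal O}
\newcommand{\N}{\mathcal N}
\newcommand{\m}{\mathfrak m}
\newcommand{\Mor}[2]{\mathbf{Hom}_{#1}(C,#2)}

\title{Elliptic curves of arbitrary degree\\ on spinor varieties and other flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

In this article we describe, in every degree, the scheme of morphisms from an elliptic curve to a spinor variety. We then find all the flag varieties for which this scheme is irreducible with no condition on the degree.

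We work over $\C$ and fix a smooth elliptic curve $C$. Let $X=G/P$ be a flag variety of a simple group $G$, with simple roots numbered as in \cite{Bou}. Write $\Mor{\delta}{X}$ for the scheme of morphisms of class $\delta\in A_1(X)$. Each of its components has dimension at least $\int_\delta c_1(X)$, and we call the difference the \emph{excess} of the component. In Picard number one we identify $\delta$ with its degree $d$, and $c_1(X)$ with the index. A nonconstant morphism then has degree $d\geq2$. We put $k_+=\max(k,0)$.

N.~Perrin \cite{Pe2} proved that, for the spinor variety of $SO(2n)$, the scheme $\Mor dX$ is irreducible of dimension $2(n-1)d$ when $d\geq n-1$. Our first result determines its structure in all degrees.

\begin{theo}\label{spinor}
Let $X$ be the spinor variety of $SO(2n)$, with $n\geq3$. For every $d\geq2$, the scheme $\Mor dX$ is integral and has rational singularities. In particular it is normal and Cohen--Macaulay. Its dimension is
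$$2(n-1)d+\binom{(n-d)_+}{2},$$
and it is birational to the product of $C$ with a projective space. It is a local complete intersection if and only if $d=2$ or $d\geq n-1$.
\end{theo}

The same method treats the other cominuscule varieties, again in all degrees.

\begin{theo}\label{comin}
Let $d\geq2$.

{\rm(i)} Let $X$ be a quadric of dimension at least $5$, the Cayley plane $E_6/P_1$ or the Freudenthal variety $E_7/P_7$. Then $\Mor dX$ is integral with rational singularities. Its excess is as follows.
$$\begin{array}{c|cccc}
&d=2&d=3&d=4&d\geq5\\\hline
\text{quadric}&1&0&0&0\\
E_6/P_1&5&2&0&0\\
E_7/P_7&10&5&1&0
\end{array}$$

{\rm(ii)} Let $X$ be the Lagrangian Grassmannian $LG(n,2n)$, with $n\geq2$. Then $\Mor dX$ is irreducible, of excess $\binom{(n+1-\lceil d/2\rceil)_+}{2}$. For $d\geq3$, it is reduced if and only if $d\geq2n$, and normal if and only if $d\geq2n+1$. When it is normal, it has rational singularities.

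{\rm(iii)} Let $X$ be the Grassmannian $\G(k,n)$. Then $\Mor dX$ is reduced. Its components are indexed by the pairs $(i,j)$ with $0\leq i<k$, $0\leq j<n-k$ and $i+j=(n-d)_+$. The component $(i,j)$ has rational singularities and excess $ij$.
\end{theo}

Perrin suggested in \cite{Pe2} that his hypothesis on the degree might be unnecessary. We decide this question for every flag variety, of any Picard number.

\begin{theo}\label{class}
The scheme $\Mor{\delta}{G/P}$ is irreducible or empty for every class $\delta$ if and only if $G/P$ is one of the following:
\begin{itemize}
\item a projective space, a quadric of dimension at least $5$, a spinor variety, or a Lagrangian Grassmannian (this includes the quadric of dimension $3$);
\item $E_6/P_1$, $E_7/P_7$ or $F_4/P_4$;
\item the variety of complete flags of $SL(3)$ or of $Sp(4)$.
\end{itemize}
\end{theo}

The proofs rest on an exact local model. A cominuscule variety has an open subset $U$, with complement of codimension at least two, which is fibred over $\p^1$ and is determined by a quadratic map $q:A\to B$ (Section \ref{projection}). The obstruction to lifting a morphism $C\to\p^1$ to $U$ is quadratic, and Serre duality puts it in a normal form independent of the morphism. It follows that $\Mor dX$ is, \'etale locally, the product of a smooth variety with the cone
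$$\N_{d-2}=\{(a_1,\dots,a_{d-2})\in A^{d-2}\ :\ q(a_1)+\dots+q(a_{d-2})=0\}$$
(Section \ref{fibrations}). We study these cones in Section \ref{cones} and prove Theorem \ref{class} in Section \ref{irred}.

\begin{rema}
(i) The closest earlier work is that of B.~Pasquier and N.~Perrin \cite{PP}. They prove irreducibility above an explicit degree for minuscule varieties, odd quadrics and most adjoint varieties. For spinor varieties they prove it in all degrees, so the irreducibility in Theorem \ref{spinor} is theirs. What we add there is the scheme structure, the singularities and the birational type. The open subset $U$ is one of those introduced in \cite{Pe1} and used in \cite{PP}.

(ii) The components for Grassmannians go back to A.~Brugui\`eres \cite{Br}, and curves on quadrics were studied by E.~Ballico \cite{Ba}. We include these cases because the proof is the same.

(iii) Table 1 of the arXiv version of \cite{PP} gives the bounds $d\geq8$ for $E_7/P_7$ and $d\geq3$ for $E_6/P_1$. By Theorem \ref{comin}, the exact ranges for the expected dimension are $d\geq5$ and $d\geq4$. The planes of $E_6/P_1$ form a family of dimension $29$, so plane cubics give dimension $38$ rather than $36$.

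(iv) For a variety which is neither a Grassmannian nor listed in Theorem \ref{class}, we produce a class for which the scheme is reducible. We do not describe all its components.
\end{rema}

\section{A projection to the line}\label{projection}

In this section $X$ is cominuscule. It is thus associated with a simple root $\alpha$ having coefficient one in the highest root. Such a root is long. Let $\m$ be the sum of the root spaces whose roots have coefficient one on $\alpha$. This is an abelian subalgebra. Let $x\in X$ be the point whose stabilizer has as Lie algebra the torus-stable complement of $\m$. Then $\Omega=\exp(\m)x\simeq\m$ is the open cell, and $D=X\setminus\Omega$ is an irreducible hyperplane section.

Let $(\xi_+,\alpha^\vee,\xi_-)$ be an $\mathfrak{sl}_2$-triple for $\alpha$, let $s$ represent the reflection in $\alpha$, and put $y=sx$. The eigenspaces of $\alpha^\vee$ for the eigenvalues $2,1,0$ give a decomposition
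$$\m=\C\xi_+\oplus A\oplus B.$$
For $a\in A$ put $\bar a=[\xi_-,a]$ and $q(a)=\frac12[a,\bar a]\in B$. We have $s\m=\C\xi_-\oplus\bar A\oplus B$. We use the charts
$$(t,a,b)\mapsto\exp(t\xi_++a+b)x,\qquad (t',a',b')\mapsto\exp(t'\xi_--\overline{a'}+b')y$$
on $\Omega$ and on $s\Omega$.

\begin{prop}\label{chart}
The open subset $U=\Omega\cup s\Omega$ is obtained by gluing the two charts along $t\neq0$ and $t'\neq0$ by
\begin{equation}\label{glue}
t'=1/t,\qquad a'=a/t,\qquad b'=b-q(a)/t.
\end{equation}
Its complement has codimension at least two. The morphism $p:U\to\p^1$ defined by $t$ satisfies $p^*\oo(1)=\oo_X(1)|_U$.
\end{prop}

\begin{proof}
Let $t\neq0$ and put $z=\exp(t\xi_+)x=\exp(\xi_-/t)y$. The element $\bar a$ lies in the Lie algebra of the stabilizer of $x$. Its conjugate $\bar a+ta$ therefore lies in that of $z$. Since $B$ commutes with $A$ and with $\bar A$, the Campbell--Hausdorff formula gives
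$$\exp(a)z=\exp(a)\exp(-a-\bar a/t)z=\exp(-\bar a/t-q(a)/t)z.$$
This proves (\ref{glue}). By density, $tt'=1$ on all of $\Omega\cap s\Omega$, so the charts meet nowhere else.

In particular $y\in D\setminus sD$, so $X\setminus U=D\cap sD$ has codimension at least two. Finally $p^{-1}(\infty)=D\cap U$.
\end{proof}

The maps $q$ are the following, up to isomorphism. In each case $c_1(X)=\dim A+2$.
$$\begin{array}{c|c|c|c}
X&A&B&q\\\hline
\G(k,n)&\C^{k-1}\oplus\C^{n-k-1}&\C^{k-1}\otimes\C^{n-k-1}&(u,v)\mapsto u\otimes v\\
\text{spinor variety}&\C^{n-2}\oplus\C^{n-2}&\Lambda^2\C^{n-2}&(u,v)\mapsto u\wedge v\\
LG(n,2n)&\C^{n-1}&S^2\C^{n-1}&u\mapsto u^2\\
\text{quadric }Q_n&\C^{n-2}&\C&\text{nondegenerate form}\\
E_6/P_1&\Lambda^2\C^5&\Lambda^4\C^5&a\mapsto a\wedge a\\
E_7/P_7&\C^{16}&\C^{10}&\text{equations of pure spinors}
\end{array}$$
For the classical groups this is a matrix multiplication. In the last two cases, $q$ is equivariant under $SL(5)$, respectively $Spin(10)$, and $B$ occurs once in $S^2A$. So it is enough to see that $q\neq0$. The pairing $(a_1,a_2)\mapsto[a_1,\bar a_2]$ is symmetric because $[a_1,a_2]=0$. It is nonzero because a root of $B$ of least height is the sum of a root of $A$ and a simple root adjacent to $\alpha$, and the latter is a root of $\bar A$.

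\section{Fibrations}\label{fibrations}

\subsection{Lifting morphisms}

Formula (\ref{glue}) defines a variety $p:U(q)\to\p^1$ for any quadratic map $q:A\to B$. We need this generality in paragraph \ref{F4}. Fix $d\geq2$ and put $m=d-2$. The scheme $M=\Mor d{\p^1}$ is open in the projective bundle over $\mathrm{Pic}^d(C)$ with fibres $\p(H^0(L)^{\oplus2})$. It is therefore smooth and birational to $C\times\p^{2d-1}$. Let $\Mor d{U(q)}$ be the scheme of morphisms $f$ with $p\circ f\in M$.

Write $q(\,,)$ for the polar form of $q$. Given a vector bundle $W$ with a symmetric bilinear form, let $\N(W)\subset W\otimes A$ be the zero scheme of
$$\sum_i w_i\otimes a_i\longmapsto\sum_{i,j}\langle w_i,w_j\rangle\,q(a_i,a_j).$$
For $\C^m$ with its standard form we obtain the cone $\N_m$ of the introduction. The group $O(m)$ acts on it.

\begin{prop}\label{model}
There is a vector bundle $W$ of rank $m$ on $M$, with a nondegenerate symmetric form, such that $\Mor d{U(q)}$ is isomorphic to $\N(W)\times A^2\times B$ over every affine open subset of $M$.
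\end{prop}

\begin{proof}
Let $S\to M$ be a morphism with $S$ affine. It gives a line bundle $L$ on $C\times S$ generated by two sections $s_0,s_1$, with $t=s_1/s_0$. The open subsets $\{s_i\neq0\}$ form an affine cover. Fix an isomorphism $H^1(C,\oo_C)\simeq\C$. For sections $\sigma,\tau$ of $L$, define a \v Cech class
$$\langle\sigma,\tau\rangle=\left[\frac{\sigma\tau}{s_0s_1}\right]\in H^1(C\times S,\oo)=\oo(S).$$
This is a symmetric form on the rank $d$ bundle $V$ over $M$ with fibres $H^0(C,L)$. The sections $s_0,s_1$ span a trivial subbundle of rank two contained in its kernel. Let $W$ be the quotient.

At a point of $M$, the sequence $0\to L^{-1}\to\oo_C^2\to L\to0$ has connecting map $\partial:H^0(L)\to H^1(L^{-1})$ given, up to sign, by $\sigma\mapsto[\sigma/s_0s_1]$. The kernel of $\partial$ is spanned by $s_0$ and $s_1$. Moreover $\langle\sigma,\tau\rangle$ is the Serre pairing of $\partial\sigma$ with $\tau$. Hence the form on $W$ is nondegenerate.

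A lift of $C\times S\to\p^1$ to $U(q)$ consists of functions $(a,b)$ on $\{s_0\neq0\}$ and $(a',b')$ on $\{s_1\neq0\}$ satisfying (\ref{glue}). The pair $(a,a')$ amounts to a section $\sigma=s_0a=s_1a'$ of $L\otimes A$. The remaining condition is
$$b-b'=\frac{q(\sigma)}{s_0s_1}.$$
It can be solved exactly when the class of the right-hand side vanishes, that is, when $\sigma$ is an $S$-point of $\N(V)$. The solutions then form a torsor under $B\otimes\oo(S)$. Thus $\Mor d{U(q)}$ is a $B$-torsor over $\N(V)$. Over an affine open subset of $M$, this torsor is trivial and $V\simeq W\oplus\oo^2$.
\end{proof}

\subsection{Monodromy}

To pass from $\N_m$ to the global components we need the monodromy of $W$.

\begin{lemm}\label{mono}
The bundle $F\to M$ of orthonormal frames of $W$ is irreducible.
\end{lemm}

\begin{proof}
We may assume $d\geq3$. It is enough to show that the \'etale double cover $F/SO(m)\to M$ is nontrivial. This cover extracts a square root of the discriminant of $W$.

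Fix distinct points $c_1,\dots,c_d$ of $C$ and a nonzero regular differential $\omega$. For $r\in(\C^*)^d$ with $\sum r_i=0$, choose a function $t$, depending linearly on $r$, such that $t\omega$ has simple poles at the $c_i$ with residues $r_i$ and no other pole. A section of $L$ is of the form $gs_0$. Taking the residues $y_i$ of $g\omega$ identifies $H^0(L)/\C s_0$ with the hyperplane $\sum y_i=0$. Up to a constant factor,
$$\langle gs_0,gs_0\rangle=\sum_i\mathrm{Res}_{c_i}\frac{g^2\omega}{t}=\sum_i\frac{y_i^2}{r_i}.$$
So $W=r^\perp/\C r$ for this diagonal form on $\C^d$, and its discriminant is $r_1\cdots r_d$ modulo squares. For $d\geq3$, the $r_i$ are pairwise nonproportional linear forms on the hyperplane $\sum r_i=0$. Their product is therefore not a square.
\end{proof}

\begin{coro}\label{transfer}
Let $X$ be cominuscule. The scheme $\Mor dX$ is \'etale locally the product of $\N_m$ with a smooth variety, and every point of $\N_m$ occurs. Its components correspond bijectively to the $O(m)$-orbits of components $Z$ of $\N_m$. The component attached to $Z$ has excess
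\begin{equation}\label{excess}
\dim Z-m\dim A+\dim B.
\end{equation}
\end{coro}

\begin{proof}
By Kleiman's theorem \cite{Kl}, a general translate of any curve avoids $X\setminus U$. So the translates of the open subscheme $\Mor dU$ cover $\Mor dX$. Every component is $G$-stable and hence meets $\Mor dU$.

Now apply Proposition \ref{model}. We have $\N(W)=(F\times\N_m)/O(m)$, and by Lemma \ref{mono} the components of $F\times\N_m$ are the $F\times Z$. The component attached to $Z$ has dimension $2d+\dim Z+2\dim A+\dim B$. Subtracting $(\dim A+2)d$ gives (\ref{excess}).
\end{proof}

\section{The cones}\label{cones}

In this section we prove Theorems \ref{spinor} and \ref{comin}. For $d=2$ the cone is a reduced point, so $\Mor2X$ is smooth and irreducible of excess $\dim B$, as the theorems assert. When studying the cones we therefore assume $m\geq1$.

\subsection{Spinor varieties}

Here $\N_m$ is defined by $\sum u_i\wedge v_i=0$. It is the scheme in the following statement, for $l=n-2$.

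\begin{fact}[{\cite[Theorem 9.1]{KS}, \cite[Theorem 6.8]{HJPS}, \cite{PTW}}]\label{sp}
The scheme of linear maps $\C^l\to\C^{2m}$ which pull the symplectic form back to zero is integral and has rational singularities. Its dimension is $2ml-\binom l2$ if $l\leq m+1$, and $ml+\binom{m+1}2$ if $l\geq m$.
\end{fact}

\begin{proof}[Proof of Theorem \ref{spinor}]
Corollary \ref{transfer} and Fact \ref{sp} show that $\Mor dX$ is integral with rational singularities. They give the excess $\binom{(l-m)_+}2$, and $l-m=n-d$. For $m\geq1$ the $\binom l2$ quadrics defining $\N_m$ are linearly independent. So $\N_m$ is a local complete intersection exactly when the excess vanishes.

The cone $\N_m$ is rational. Indeed, sending a general map to its image makes it birational to a vector bundle over the Grassmannian of isotropic subspaces of dimension $\min(l,m)$. Furthermore $\N(W)$ depends only on the symplectic bundle $W\otimes\C^2$, which is Zariski locally trivial. By Proposition \ref{model}, $\Mor dX$ is birational to $M\times\N_m\times A^2\times B$, for every $d\geq2$.
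\end{proof}

\subsection{Quadrics of large rank}

We use two standard results. By Elkik's theorem \cite{El}, applied to the deformation to the tangent cone, a point whose tangent cone has rational singularities is a rational singularity. By the criterion of Flenner and Watanabe \cite{Fl,Wa}, a complete intersection of $b$ quadratic forms in more than $2b$ variables has rational singularities if it has them away from the vertex.

\begin{lemm}\label{rank}
Let $Z\subset\C^N$ be defined by $b$ quadratic forms, all of whose nontrivial linear combinations have rank greater than $2b$. Then $Z$ is an integral complete intersection of codimension $b$ with rational singularities.
\end{lemm}

\begin{proof}
We use induction on $b$, the case $b=0$ being clear. We may divide by the common kernel of the forms. Let $z\in Z$ be nonzero. After a linear change of the equations, $b'<b$ of them have zero differential at $z$ and the others have independent differentials. The latter cut out a linear space of codimension $b-b'$. On it, the nontrivial combinations of the first $b'$ forms have rank greater than $2b-2(b-b')=2b'$.

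By induction, the initial forms of the $b$ equations at $z$ form a regular sequence and define a cone with rational singularities. This cone is then the tangent cone of $Z$ at $z$. So $Z$ has codimension $b$ and rational singularities away from the vertex. Since $N>2b$, the same holds at the vertex. Finally, a normal cone is integral.
\end{proof}

\subsection{The other cominuscule varieties}

\begin{proof}[Proof of Theorem \ref{comin}]
In each case we describe $\N_m$ and apply Corollary \ref{transfer}.

(i) The least rank of a nontrivial combination of the components of $q$ is $n-2$ for $Q_n$, is $6$ for $E_6/P_1$, and is $8$ for $E_7/P_7$. On $A^m$ the ranks are multiplied by $m$. Lemma \ref{rank} therefore applies for $m\geq1$, $m\geq2$ and $m\geq3$ respectively, and gives excess zero.

Three cones remain. For $m=1$ we find the cones over $\G(2,5)$ and over the spinor tenfold, with their usual ideals. They have rational singularities \cite{Ke2}, and dimensions $7$ and $11$. For $E_7/P_7$ and $m=2$, the cone is integral of dimension $23$ with rational singularities by Proposition \ref{IIB}. Formula (\ref{excess}) gives the table.

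(ii) Put $l=n-1$. Then $\N_m$ is the scheme of linear maps $\C^l\to\C^m$ which pull the quadratic form back to zero. It is reduced if and only if $m\geq2l$, and integral if and only if $m>2l$; see \cite[Theorem 9.1]{KS} or \cite[Theorem 1.3]{HJPS}.

Let $r=\min(l,\lfloor m/2\rfloor)$ and let $\Lambda\subset\C^m$ be isotropic of dimension $r$. By Witt's theorem, $\N_m=O(m)\cdot\mathrm{Hom}(\C^l,\Lambda)$ as a set. So $O(m)$ is transitive on the components, and $\Mor dX$ is irreducible. The dimension of $\N_m$ is $lr+r(m-r)-\binom{r+1}2$. The excess is thus $\binom{l-r+1}2-(l-r)(m-2r)$, which is the stated value.

For $m\leq2l$ the cone is not integral, hence not normal. For $m>2l$ it is a complete intersection, and we prove that it has rational singularities by induction on $l$, starting from $l=0$. Consider the open subset where a given basis vector has nonzero image $v$. The equations say that $v$ is isotropic, that the other images lie in $v^\perp$, and that their classes in $v^\perp/v$ satisfy the equations for $(l-1,m-2)$. This subset is therefore, \'etale locally, the product of a smooth variety with the cone for $(l-1,m-2)$. At the vertex the criterion of Flenner and Watanabe applies, because $lm>l(l+1)$.

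(iii) Here $\N_m$ is the scheme of complexes $\C^{k-1}\to\C^m\to\C^{n-k-1}$. It is reduced \cite{MS}. Let $r\leq k-1$ and $r'\leq n-k-1$ satisfy $r+r'\leq m$. The complexes with ranks at most $(r,r')$ form an irreducible variety with rational singularities \cite{Ke1}, whose codimension in $A^m$ is
$$(k-1-r)(m-r)+(n-k-1-r')(m-r')+rr'.$$
The components correspond to the maximal pairs, which are those with $r+r'=\min(m,n-2)$. Each is $O(m)$-stable. With $i=k-1-r$ and $j=n-k-1-r'$, formula (\ref{excess}) gives $ij$.
\end{proof}

\section{Irreducibility}\label{irred}

We now prove Theorem \ref{class}. Say that $X$ has property (I) if $\Mor\delta X$ is irreducible or empty for all $\delta$.

We use Kostant's theorem on the equations of flag varieties. It says that $X_i=G/P_i\subset\p(V_{\varpi_i})$ is cut out by quadrics, and that $G/(P_i\cap P_j)$ is cut out in $X_i\times X_j$ by bilinear forms. A morphism $C\to X_i$ of degree two covers a line. One of degree three covers a line or embeds $C$ as a plane cubic, whose plane then lies in $X_i$.

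\subsection{Reducible schemes}

\begin{lemm}\label{quot}
Let $X\to Y$ be an equivariant projection of flag varieties. If $X$ has property {\rm(I)}, so does $Y$.
\end{lemm}

\begin{proof}
The projection has a section over the open cell of $Y$. This section extends to an open subset $Y^\circ$ whose complement has codimension at least two. Since $\mathrm{Pic}(Y^\circ)=\mathrm{Pic}(Y)$, it lifts all morphisms $C\to Y^\circ$ of a given class $\delta$ to morphisms of a single class $\delta'$. Every curve in $Y$ has a translate in $Y^\circ$. By equivariance, $\Mor{\delta'}X\to\Mor\delta Y$ is surjective.
\end{proof}

\begin{lemm}\label{comark}
Let $\theta$ be the highest root and suppose that $e=\langle\varpi_i,\theta^\vee\rangle\geq2$. Then $\Mor{2e}{X_i}$ is reducible.
\end{lemm}

\begin{proof}
Let $g:\p^1\to X_i$ be the orbit of the base point under the subgroup $SL(2)$ attached to $\theta$. It has degree $e$. The weights of $\theta^\vee$ on the normal space lie in $\{0,\pm1\}$, so the normal bundle is filtered by line bundles of degree at most one. Writing $T$ for the tangent bundle of $X_i$, we get $h^0(g^*T(-2))=1$.

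Let $\pi:C\to\p^1$ have degree two and put $f=g\pi$. Since $\pi_*\oo_C=\oo\oplus\oo(-2)$, we have $h^0(f^*T)=h^0(g^*T)+1$. Consider the morphisms $g'\pi\tau$, where $g'$ is a deformation of $g$ and $\tau$ is a translation of $C$. The curve $g$ is unobstructed, and a nonconstant morphism is invariant under only finitely many involutions. So these morphisms form a family of dimension $h^0(g^*T)+1$, whose closure must be a component.

This component lies in the closed set of morphisms invariant under some involution $c\mapsto c_0-c$. The covers of a fixed line which lie in this set depend on $2e+2$ parameters, whereas all covers depend on $4e>2e+2$. Hence there is another component.
\end{proof}

\begin{lemm}\label{planes}
Let $X$ be $\G(k,n)$ with $2\leq k\leq n-2$, or the Grassmannian of isotropic $k$-spaces in symplectic $\C^{2n}$ with $2\leq k\leq n-1$. Then $\Mor3X$ is reducible.
\end{lemm}

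\begin{proof}
A morphism $f$ of degree three lands in a linear subspace of the ambient Grassmannian. So the spaces $f(c)$ contain a common $(k-1)$-space, or lie in a common $(k+1)$-space. Both conditions are closed. Under our hypotheses $X$ contains planes of both kinds, and a plane cubic satisfies only one of the conditions.
\end{proof}

\begin{lemm}\label{two}
Let $\alpha_i,\alpha_j$ be distinct nonadjacent simple roots and let $X=G/(P_i\cap P_j)$. Then $\Mor{(2,2)}X$ is reducible.
\end{lemm}

\begin{proof}
A morphism of this class gives double covers of lines $\ell_i\subset X_i$ and $\ell_j\subset X_j$, defined by line bundles $L_i$ and $L_j$. The multiplication map on $H^0(L_i)\otimes H^0(L_j)$ has kernel $H^0(L_j\otimes L_i^{-1})$. So if $L_i\not\simeq L_j$, every bilinear form vanishing on the curve vanishes on $\ell_i\times\ell_j$. The scheme is therefore the union of the two closed subsets
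$$\{L_i\simeq L_j\}\qquad\text{and}\qquad\{\ell_i\times\ell_j\subset X\}.$$

The first is a proper subset. Indeed, the subgroups $SL(2)$ of $\alpha_i$ and $\alpha_j$ commute, so $X$ contains a product of two lines.

For the second, let $\gamma^\vee$ be the sum of the simple coroots on the path from $i$ to $j$, endpoints included. The orbit of the base point $(x_i,x_j)$ under the subgroup $SL(2)$ of $\gamma$ has class $(1,1)$. For a double cover of this curve, $\ell_i\times\ell_j$ contains the torus-fixed point $(x_i,s_\gamma x_j)$. This point is not in $X$, because $(\varpi_i,s_\gamma\varpi_j)=(\varpi_i,\varpi_j-\gamma)\neq(\varpi_i,\varpi_j)$.
\end{proof}

\subsection{The variety $F_4/P_4$}\label{F4}

The variety $Y=F_4/P_4$ is a smooth hyperplane section $\{\eta=0\}$ of the Cayley plane $X$, and has index $11$. We use the following facts from \cite{LM}. The group $E_6$ is transitive on the lines of $X$. The lines through a point form the spinor tenfold. The planes containing the line $\{a=b=0\}$ form $\G(2,5)\subset\p(A)$, where $A=\Lambda^2\C^5$.

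\begin{lemm}\label{section}
Let $\lambda\in A^*$ be nonzero and let $m\geq2$. The cone $\N_m$ attached to $q|_{\ker\lambda}$ is integral of dimension $9m-5$.
\end{lemm}

\begin{proof}
Suppose first that $\lambda$ is the Pl\"ucker coordinate $p_{12}$. Group the other coordinates into $u=(p_{13},p_{14},p_{15})$, $v=(p_{23},p_{24},p_{25})$ and $w=(p_{45},-p_{35},p_{34})$. The five equations become
$$\sum u_i\wedge v_i=0,\qquad\sum u_i\cdot w_i=0,\qquad\sum v_i\cdot w_i=0.$$
By Fact \ref{sp}, the first three define an integral scheme of dimension $6m-3$. Where the vectors $(u_i),(v_i)\in\C^{3m}$ are independent, our cone is a vector bundle of rank $3m-2$ over that scheme. The rest of the cone has dimension at most $6m<9m-5$. So the cone is an irreducible, generically reduced complete intersection, and hence is integral.

Now consider the projectivized cones as a proper family over $\p(A^*)$. The locus where the fibre is an integral complete intersection of codimension five is open and $SL(5)$-stable. It contains the unique closed orbit, so it is all of $\p(A^*)$.
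\end{proof}

\begin{prop}\label{propF4}
The variety $Y=F_4/P_4$ has property {\rm(I)}.
\end{prop}

\begin{proof}
Let $\ell\subset Y$ be any line. Choose $U\subset X$ so that $\ell=\{a=b=0\}$. Give $t,a,b$ the weights $0,1,2$; this is compatible with (\ref{glue}). As a section of $p^*\oo(1)$, the equation of $Y$ has the form
$$\eta=\lambda(a)+\text{terms of weight at least }2.$$
Regularity in the second chart shows that $\lambda\in A^*$ does not depend on $t$. The normal bundle of $\ell$ in $Y$ is the kernel of the surjection
$$d\eta:(A\otimes\oo(1))\oplus(B\otimes\oo)\to\oo(1).$$
If $\lambda$ were zero, this kernel would have a summand of degree $-1$. It is globally generated because $Y$ is homogeneous, so $\lambda\neq0$.

\emph{Degrees two and three.} The lines of $Y$ through a point form a hyperplane section of the spinor tenfold. The planes of $Y$ containing $\ell$ form the hyperplane section $\lambda=0$ of $\G(2,5)$. All these sections are irreducible, since the hyperplane class generates the Picard group. So the variety of flags (point, line, plane) of $Y$ is obtained from $Y$ by two proper maps with irreducible fibres of constant dimension. It is irreducible, and so is the variety of planes of $Y$. Every morphism of degree $d\leq3$ lands in one of these planes, and $\Mor d{\p^2}$ is irreducible. Hence $\Mor dY$ is irreducible.

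\emph{Degree $d\geq4$.} Take for $\ell$ the Schubert line of $Y$. The open orbit in $Y$ of the opposite minimal parabolic subgroup attached to $\alpha_4$ has complement of codimension at least two (see \cite{Pe1}). A central cocharacter of its Levi subgroup contracts this orbit onto $\ell$. By translating a morphism into the orbit and taking the limit, we see that every component of $\Mor dY$ meets $M=\Mor d\ell$. Since $M$ is irreducible, it suffices to show that the local rings of $\Mor dY$ at the points of $M$ are domains.

Let $M_0\subset M$ be an affine open subset on which $V$ is trivial, and let $R$ be the coordinate ring of $\Mor dU$ over $M_0$. Our weights make $R$ a nonnegatively graded ring with $R_0=\oo(M_0)$. The ideal $I$ of $\Mor d{Y\cap U}$ is generated by the coordinates of $f^*\eta\in H^0(L)$. Their terms of weight one are the coordinates of $\lambda(\sigma)$, in the notation of Proposition \ref{model}.

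Filter $R/I$ by the images of the ideals $R_{\geq k}$. Then $\mathrm{gr}(R/I)$ is a quotient of $R/(\lambda(\sigma))$, which is the coordinate ring of $\Mor d{U(q|_{\ker\lambda})}$ over $M_0$. By Proposition \ref{model} and Lemma \ref{section}, the latter ring is a domain of dimension
$$2d+(9m-5)+18+5=11d.$$
Every component of $\Mor dY$ has dimension at least $11d$, so $\dim\mathrm{gr}(R/I)\geq11d$. The two rings are therefore equal, and $\mathrm{gr}(R/I)$ is a domain. On the local ring at a point of $M_0$, the filtration is separated by Krull's intersection theorem. So this local ring is a domain.
\end{proof}

\subsection{Complete flags in rank two}

\begin{prop}\label{ranktwo}
The varieties of complete flags of $SL(3)$ and $Sp(4)$ have property {\rm(I)}.
\end{prop}

\begin{proof}
Such a variety $X$ consists of the incident pairs (point, line) in $Y=\p^2$ or $Y=Q_3$. Write a morphism as $f=(g,\ell)$, with degrees $(d,e)$. If one degree is $1$, the scheme is empty. If one degree is $0$, the curve lies in a fibre of a $\p^1$-bundle and the result is clear. So assume $d,e\geq2$. Every component has dimension at least $2d+2e$.

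Write $Y=\m\cup D$ as in Section \ref{projection}, and put $r=\dim\m\in\{2,3\}$. The lines not contained in $D$ are the affine lines of $\m$ with direction in a curve $\Gamma\simeq\p^1$. This curve is $\p(\m)$ if $r=2$ and a smooth conic in $\p(\m)$ if $r=3$. Any $r$ distinct points of $\Gamma$ are linearly independent. On the variety of lines of $Y$, which is $\p^2$ or $\p^3$, the direction map is the linear projection from the codimension two space of lines contained in $D$.

By Kleiman's theorem we may restrict to the dense open set of morphisms such that no $\ell(c)$ lies in $D$, and $g$ meets $D$ transversally at $d$ points $c_1,\dots,c_d$ of $C$. Such a morphism gives:
\begin{itemize}
\item a morphism $t:C\to\Gamma$ of degree $e$, the direction of $\ell$;
\item an $\m$-valued rational function $g$ with simple poles at the $c_i$, whose residue $v_i$ is a nonzero vector of direction $t(c_i)$.
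\end{itemize}
Conversely, these data define a morphism of the same kind, also in families. Indeed, near $c_i$ we can write $g=u/z+g_0$, where $z$ is a local parameter, $u$ lifts $t$ and $g_0$ is regular. The line is then $g_0+\C u$.

By the residue theorem, $g$ exists exactly when $\sum v_i=0$, and it is then unique up to a constant in $\m$. Stratify the data by the number $k$ of distinct points among the $t(c_i)$. The stratum $k$ has dimension at most
$$(2e+k)+(d-\min(k,r))+r.$$

Suppose $d>r$. This number is less than $2d+2e$ whenever $k<d$. The stratum $k=d$ is open in an affine bundle over an open subset of $\Mor e\Gamma\times C^d$. So it is irreducible, and its image is dense.

Suppose $d\leq r$. Since $\sum v_i=0$ and no $v_i$ vanishes, each value $t(c_i)$ occurs at least twice. As $d\leq3$, this forces $k=1$. The data then form an open subset of an affine bundle over the set of $(t,c_1,\dots,c_d)$ with distinct $c_i$ in a single fibre of $t$. This set is empty if $e<d$. Otherwise it is swept out under $PGL(2)$ by the functions with polar divisor $c_1+\dots+c_e$, which form an open subset of a vector bundle over $C^e$. Hence it is irreducible.
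\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem \ref{class}]
The listed varieties have property (I) by Theorems \ref{spinor} and \ref{comin} and Propositions \ref{propF4} and \ref{ranktwo}.

Conversely, suppose that $G/P$ has property (I), and let $P_i\supset P$ be a maximal parabolic subgroup. Lemmas \ref{quot} and \ref{comark} give $\langle\varpi_i,\theta^\vee\rangle=1$. After removing the cases of Lemma \ref{planes}, the possibilities are
$$\begin{array}{c|c|c|c|c|c|c}
G&A_n,\ B_n,\ C_n&D_n\ (n\geq4)&E_6&E_7&F_4&G_2\\\hline
i&1,\ n&1,\ n-1,\ n&1,\ 6&7&4&1
\end{array}$$
The corresponding varieties $G/P_i$ are the listed varieties of Picard number one. Each of these nodes is an end of the Dynkin diagram.

If $P$ is not maximal, Lemmas \ref{quot} and \ref{two} show that the nodes defining it are pairwise adjacent. Two ends are adjacent only in rank two, and the table excludes the second node of $G_2$. So $G/P$ is the variety of complete flags of $SL(3)$ or $Sp(4)$.
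\end{proof}

\section{Appendix}

We treat here the cone which governs quartics on the Freudenthal variety. It appears in \cite{ESW} as the nilpotence variety of type IIB supersymmetry.

\begin{prop}\label{IIB}
For $X=E_7/P_7$, the cone $\N_2$ is integral of dimension $23$ and has rational singularities.
\end{prop}

\begin{proof}
After a linear change of variables, $\N_2=\{(a,a')\in A^2:q(a,a')=0\}$. We use the standard octonionic model
$$A=\mathbb O^2,\qquad B=\C\oplus\mathbb O\oplus\C,\qquad q(o_1,o_2)=(|o_1|^2,\,o_1\bar o_2,\,|o_2|^2).$$
The group $Spin(10)$ is transitive on $\{q\neq0\}$ \cite{Ig}. Let $\mathcal S\subset A\otimes\oo$ be the spinor bundle on the quadric $Q_8\subset\p(B)$. It is an irreducible homogeneous bundle, with fibre $\mathbb O\oplus0$ over $[1:0:0]$. The model shows that $q$ restricts to a nondegenerate form on $\mathcal S$ with values in $\oo(-1)$. Taking $a=(1,0)$, we also see that if $q(a)\neq0$, then $a\in\mathcal S_{[q(a)]}$ and the kernel of $q(a,\cdot)$ is the hyperplane orthogonal to $a$ in this fibre.

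\emph{The underlying set.} Let $\Sigma\subset\N_2$ be the locus $q(a)=q(a')=0$. Over $\{q(a)\neq0\}$ the scheme $\N_2$ is a vector bundle of rank $7$, and likewise over $\{q(a')\neq0\}$. So $\N_2\setminus\Sigma$ is smooth of dimension $23$. If $a$ is a nonzero pure spinor, the kernel of $q(a,\cdot)$ is the tangent space to the cone of pure spinors. It has dimension $11$ and is not contained in that cone. Hence $\dim\Sigma\leq21$, and $\N_2\setminus\Sigma$ is dense.

\emph{The reduced scheme.} Let $Z$ be the total space of $\mathcal S\oplus\mathcal S$, and let $Z'\subset Z$ be the zero locus of the section $q(a,a')$ of $\oo(-1)$. Then $Z'$ is a bundle of quadric cones of rank $16$ over $Q_8$, so it is integral with rational singularities. By the above, it maps properly and birationally onto $(\N_2)_{\rm red}$.

We now follow Kempf \cite{Ke2}. The bundle $\mathrm{Sym}(\mathcal S^*\oplus\mathcal S^*)$ is completely reducible and is generated by $R=\C[A^2]$. By the Borel--Weil--Bott theorem, $R\to H^0(\oo_Z)$ is surjective, and $\oo_Z$ and $\oo_Z(1)$ have no higher cohomology. The sequence
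$$0\to\oo_Z(1)\to\oo_Z\to\oo_{Z'}\to0$$
then shows that $R\to H^0(\oo_{Z'})$ is surjective and that $H^i(\oo_{Z'})=0$ for $i>0$. So $(\N_2)_{\rm red}$ has rational singularities. In particular it is Cohen--Macaulay.

\emph{Reducedness.} The ideal $I$ of $\N_2$ has height $9$ and is generated by ten quadrics. Write $I=J+(g)$, where $J$ is generated by a regular sequence of nine general linear combinations of them. Since $J$ is unmixed and $I$ is generically reduced, we have $J:g=J:I=J:\sqrt I$. Linkage preserves the Cohen--Macaulay property \cite{PS}, so $R/(J:g)$ has projective dimension $9$. From the sequence
$$0\to R/(J:g)\xrightarrow{\ g\ }R/J\to R/I\to0$$
we see that $R/I$ has projective dimension at most $10$. Its associated primes thus have height at most $10$. An embedded component would lie in $\Sigma$, which has codimension at least $11$ in $A^2$. So there is none, and $\N_2$ is reduced.
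\end{proof}

\end{document}
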